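# Real-time critical dynamics of a dissipative Bose system across the quantum–classical crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the departure of a three-dimensional quantum $\phi^4$ system with Ohmic damping from mean-field dynamics is governed by one running coupling, $g=u\xi(T+\xi^{-2})$. For small $u$ and $g$, uniformly in temperature, the interaction lowers the real-time relaxation rate by a fraction lying between $cg^2$ and $Cg^2\ln^2(e\xi)$. The relaxation function is uniformly close to an exponential when $g\ln\xi$ is small, even if the rate is far below the first Matsubara frequency. At every coupling the damping is at least the bare one, so no adiabatic regime sets in. The bounds are proved for the full interacting model.

## 1. Introduction

Near a quantum critical point, static and dynamic fluctuations cannot be treated separately, while at any positive temperature the transition is ultimately classical [1]. The renormalization group description of this crossover goes back to Hertz and Millis [2,3]. It has since been developed into crossover functions and effective exponents [4,5,6].

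Vasin and Vinokur [7] approached the problem in real time, through the Keldysh action. They replaced the noise spectrum $x\coth x$, $x=\omega/2T$, by a power $x^\Lambda$ with $\Lambda=1-2x/\sinh 2x$. This led to one-loop exponents in an effective dimension $d+2\Lambda$, and to the conclusion that the dynamics becomes adiabatic for $\Lambda>1/2$.

These treatments rest on truncated expansions. Exact real-time results with quantum noise exist for infinitely many field components [8], and the rigorous theory of scalar quantum lattices is formulated in imaginary time [9]. The obstacle is that, on the thermal side of the crossover, the order parameter relaxes at a rate much smaller than $2\pi T$. Approximate knowledge of the Matsubara function does not by itself control such frequencies. We know of no proved bounds that determine the real-time relaxation of the interacting model in this regime.

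Here we prove such bounds, from above and from below. The two-loop diagram familiar from classical critical dynamics [10] suggests the size of the answer. Our tools have the following origins:

- Positivity of the self-energy spectral measure is an idea of Luttinger and Mori [11].
- The lace expansion for $\phi^4$ models is due to Sakai and to Brydges, Helmuth and Holmes [12]. We use a variant of the latter.
- The skeleton inequalities are due to Brydges, Fröhlich and Sokal [13].

The new steps are the use of these tools below the first Matsubara frequency and a variational lower bound built from bath coordinates.

We first fix the model and state the results. We then derive the structure of the real-time response and estimate the thermal and quantum parts of the correlation function. From these we bound the memory function, obtain the relaxation rate and the dynamic exponent, and examine the adiabatic regime. Technical steps are collected in three appendices.

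## 2. Quantum–classical crossover near the quantum critical point

In the usual picture, fluctuations turn from quantum to thermal when the correlation time exceeds $\beta=1/T$. With Ohmic damping this happens at $T\xi^2\sim1$. Static renormalization theory places the change of exponents much closer to the transition, at the Ginzburg line $uT\xi\sim1$ [3,6]. We determine which scale controls the dynamics.

Set $\hbar=k_B=1$. On a periodic cubic lattice of even side $L$, let

$$
H=\sum_x\Big[\frac{\pi_x^2}{2\mu}+\frac r2\phi_x^2+\frac u4\phi_x^4\Big]+\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2+\sum_{x,j}\Big[\frac{\pi_{xj}^2}{2M_j}+\frac{M_js_j^2}{2}(q_{xj}-\phi_x)^2\Big].\tag{1}
$$

The last term is a Caldeira–Leggett bath [14]. We take the Ohmic limit, in which $\sum_jM_js_j^2\delta_{s_j}$ is a Riemann approximation to $(2\kappa/\pi)\,ds$ on $(0,\infty)$. Then

$$K(p)=\sum_j\frac{M_js_j^2p^2}{s_j^2+p^2}\longrightarrow\kappa p .$$

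After that we let $L\to\infty$ (Appendix I). This is a lattice version of the model in [7]. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\kappa,\mu>0$.

Write $X=(x,\tau)$, $\int_X=\sum_x\int_0^\beta d\tau$, and $\varepsilon(k)=\sum_i(2-2\cos k_i)$. Let $G(X)$ be the Matsubara function, with Fourier transform $\hat G(k,\omega_n)$, $\omega_n=2\pi nT$. Put

$$\Gamma_k=1/\hat G(k,0),\qquad \chi=\hat G(0,0)=m^{-2}=\xi^2 .$$

We work in the disordered phase, where $\chi$ stays bounded as $L\to\infty$. States are labelled by $T$ and the exact mass $m$, which decreases continuously to zero at the critical line. Equation (5) below justifies calling $\xi$ the correlation length.

Let $\chi_k(p)$, $\operatorname{Re}p>0$, be the Laplace transform of the retarded function $i\langle[\phi_k(t),\phi_k]\rangle$. Let $R_k(t)$ be the Kubo relaxation function, normalized by $R_k(0)=1$. It describes the decay of the mode $k$ after a weak static field is switched off, and its Laplace transform is $[1-\Gamma_k\chi_k(p)]/p$.

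We define the relaxation rate $\Omega$ by

$$\Omega\int_0^\infty e^{-\Omega t}R_0(t)\,dt=\tfrac12,\tag{2}$$

with $\Omega=0$ if there is no solution. For an exponential this is its decay rate. A harmonic system with the same susceptibility has the rate $\Omega_h>0$ given by $\kappa\Omega_h+\mu\Omega_h^2=m^2$.

**Theorem 1.** *For all $u,T>0$ in the disordered phase, there are finite positive measures $\sigma_k$ on $[0,\infty)$ such that*

$$\frac1{\chi_k(p)}=\Gamma_k+\kappa p+\mu p^2+\Xi_k(p),\qquad \Xi_k(p)=\int\frac{p^2}{s^2+p^2}\,d\sigma_k(s).\tag{3}$$

For $m\le1$, define

$$g=\frac{u(T+m^2)}{m}=uT\xi+\frac u\xi,\qquad \ell=\ln(e\xi).\tag{4}$$

**Theorem 2.** *There is $g_0=g_0(\kappa,\mu)>0$ such that the following bounds hold for all $T>0$ and $m\le1$ whenever $u\le g_0$ and $g\le g_0$. For every $k$ and every $p>0$,*

$$|\Gamma_k-m^2-\varepsilon(k)|\le C(u^2+g^2)\,\varepsilon(k),\tag{5}$$

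$$0\le\Xi_k(p)\le Cu^2\ell^2(T+m^2+p)^2 .\tag{6}$$

*At the relaxation frequency, (6) is sharp up to the logarithm:*

$$\Xi_0(m^2/\kappa)\ge c\,u^2(T+m^2)^2 .\tag{7}$$

*The relaxation rate and the relaxation function satisfy*

$$\boxed{\;c\,g^2\;\le\;1-\frac{\Omega}{\Omega_h}\;\le\;C\,g^2\ell^2\;}\tag{8}$$

$$\sup_{t\ge0}\big|R_k(t)-e^{-\Gamma_kt/\kappa}\big|\le C\Big[\frac{u\ell\,(T+\Gamma_k)}{\sqrt{\Gamma_k}}+\Gamma_k\Big].\tag{9}$$

At $k=0$ the right side of (9) is $C(g\ell+m^2)$. Since the constants do not depend on $T$, the bounds persist as $T\to0$.

## 3. Real-time response and the memory function

In this section we prove Theorem 1, starting with finite $L$ and a finite bath. For real polynomials $A,B$ in the coordinates, introduce the Kubo–Mori product and the squared Liouvillian,

$$(A,B)=\int_0^\beta\langle e^{\tau H}Ae^{-\tau H}B\rangle\,d\tau,\qquad \mathcal AB=[H,[H,B]] .$$

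The operator $\mathcal A$ is nonnegative and self-adjoint. The double commutator identity reads

$$(A,\mathcal AB)=\langle[A,[H,B]]\rangle=\frac1\mu\sum_x\Big\langle\frac{\partial A}{\partial\phi_x}\frac{\partial B}{\partial\phi_x}\Big\rangle+\sum_{x,j}\frac1{M_j}\Big\langle\frac{\partial A}{\partial q_{xj}}\frac{\partial B}{\partial q_{xj}}\Big\rangle.\tag{10}$$

The response of $A$ to $B$ is $\chi_{AB}(p)=(A,\mathcal A(\mathcal A+p^2)^{-1}B)$. It obeys $p^2\chi_{AB}+\chi_{\mathcal AA,B}=(A,\mathcal AB)$.

We use real normalized Fourier modes. Let $\rho_k$ be the spectral measure of $\mathcal A^{1/2}$ in the vector $\phi_k$. It has mass $1/\Gamma_k$ and second moment $1/\mu$, and

$$
\begin{gathered}
\chi_k(p)=\int\frac{s^2\,d\rho_k}{s^2+p^2},\qquad R_k(t)=\Gamma_k\int\cos st\,d\rho_k,\\
\hat G(k,\tau)=\int\frac{s\cosh s(\beta/2-\tau)}{2\sinh(\beta s/2)}\,d\rho_k .
\end{gathered}\tag{11}
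$$

In particular $\hat G(k,\omega_n)=\chi_k(|\omega_n|)$ for $n\ne0$.

Let $\psi_x=u\phi_x^3$, and suppress the index $k$. The equations of motion are

$$\mu\mathcal A\phi=(r+\varepsilon)\phi+\psi+\sum_jM_js_j^2(\phi-q_j),\qquad \mathcal Aq_j=s_j^2(q_j-\phi).$$

If $B$ depends only on the $\phi_x$, the second equation and (10) give $\chi_{q_jB}=s_j^2\chi_{\phi B}/(s_j^2+p^2)$. The first then gives

$$D\chi_{\phi B}+\chi_{\psi B}=\langle\partial B/\partial\phi_k\rangle,\qquad D=r+\varepsilon+\mu p^2+K(p).$$

Taking $B=\phi_k$ and $B=\psi_k$ and eliminating, we find

$$\frac1{\chi_k(p)}=D+3u\langle\phi_x^2\rangle-S(p),\qquad S=\chi_{\psi\psi}-\frac{\chi_{\phi\psi}^2}{\chi_{\phi\phi}} .\tag{12}$$

The same computation for the static products $(A,B)$ gives $\Gamma_k=r+\varepsilon+3u\langle\phi_x^2\rangle-S_{\rm st}$. Here $S_{\rm st}$ is formed from these products in the same way as $S$. Hence $\Xi_k=S_{\rm st}-S(p)$.

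Let $\mathsf M$ be the symmetric $2\times2$ response matrix of $(\phi,\psi)$, and let $v=(-\chi_{\phi\psi}/\chi_{\phi\phi},1)$. Then $S=v^\dagger\mathsf Mv$. For $\operatorname{Im}p^2>0$ we have $\operatorname{Im}\mathsf M\le0$, so $\operatorname{Im}S\le0$. For $p>0$,

$$S(p)=\min_{a\in\mathbb R}\chi_{\psi-a\phi,\,\psi-a\phi}(p).\tag{13}$$

Thus $0\le S(p)\le S_{\rm st}$ and $S(\infty)=0$.

A function of $p^2$ that is analytic off $(-\infty,0]$ and has these properties is a Stieltjes transform [15]. That is, $S=\int s^2(s^2+p^2)^{-1}d\sigma_k$ with a positive measure of mass at most $S_{\rm st}$. Placing the remaining mass at $s=0$ gives (3), with $K(p)$ in place of $\kappa p$. The limits are taken in Appendix I. ∎

For $p>0$, the representation (3) shows that **$\Xi_k(p)$ is nondecreasing and $\Xi_k(p)/p^2$ is nonincreasing**. The first property is what lets us pass below the first Matsubara frequency.

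## 4. Thermal and quantum parts of the correlation function

For $0<\tau\le\beta/2$, the last kernel in (11) is at most $(T+s)e^{-s\tau}$. Moreover,

$$se^{-s\tau}\le s\arctan\frac1{s\tau}=\int_0^{1/\tau}\frac{s^2\,dp}{s^2+p^2}.$$

Theorem 1 gives $\chi_k(p)\le1/(\Gamma_k+\kappa p)$. Positivity of $G$ and Gaussian domination give $\Gamma_k\ge\max\{m^2,\varepsilon(k)\}$. Therefore

$$\hat G(k,\tau)\lesssim E(|k|),\qquad E(y)=\frac T{m^2+y^2}+\ln\Big(1+\frac1{\tau y^2}\Big).$$

Let $f_a$ be the indicator of a cube of side $a$, normalized to have sum one. Then $|\hat f_a|\le1$ and $\int_k|\hat f_a|^2=a^{-3}$, where $\int_k=\int d^3k/(2\pi)^3$.

Choose $a=\lfloor|x|_\infty/3\rfloor+1$. The autocorrelation of $f_a$ is supported in $|y|_1\le|x|_\infty$. By the monotonicity (v) of Appendix I,

$$G(x,\tau)\le\int_k|\hat f_a|^2\hat G(k,\tau).$$

The function $E(y)$ decreases and $y^2E(y)$ increases, so $E(y)\le E(1/a)\max\{1,(ay)^{-2}\}$. The integral is therefore $\lesssim a^{-3}E(1/a)$. With $[x]=1+|x|$, this gives

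$$G\lesssim G_{\rm th}+G_{\rm q},\qquad G_{\rm th}=\frac{T}{[x](1+m^2[x]^2)},\qquad G_{\rm q}=\frac1{[x]^3}\ln\Big(1+\frac{[x]^2}\tau\Big).\tag{14}$$

For $\tau>\beta/2$ we use $G(x,\tau)=G(x,\beta-\tau)$.

### 4.1. Thermal part

The function $G_{\rm th}$ does not depend on $\tau$. Summing over $x$,

$$\int_XG_{\rm th}^2\lesssim\frac Tm,\qquad\int_XG_{\rm th}^3\lesssim T^2\ell,\qquad\int_X|x|^2G_{\rm th}^3\lesssim\frac{T^2}{m^2}.$$

### 4.2. Quantum part

For $j=2,3$ we have $\int_0^\infty G_{\rm q}^j\,d\tau=C_j[x]^{2-3j}$. So $\int_XG_{\rm q}^2$ and $\int_X[x]^2G_{\rm q}^3$ are bounded.

Substituting $\tau=[x]^2y$ shows that

$$\int_0^\infty\min\{1,\omega^2\tau^2\}\,G_{\rm q}^3\,d\tau\lesssim\begin{cases}\omega^2[x]^{-3}\ln(e/\omega),&\omega[x]^2\le1,\\ [x]^{-7},&\omega[x]^2>1.\end{cases}$$

The sum over $x$ is $\lesssim\omega^2\ln^2(e+1/\omega)$.

Combining the two parts, we obtain for every positive Matsubara frequency $\omega$

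$$
\begin{gathered}
\mathcal B:=\int_XG^2\lesssim1+\frac Tm,\qquad\int_X|x|^2G^3\lesssim1+\frac{T^2}{m^2},\\
\int_X(1-\cos\omega\tau)\,G^3\lesssim\omega^2\ln^2\Big(e+\frac1\omega\Big)+T^2\ell .
\end{gathered}\tag{15}
$$

These estimates hold at any coupling. They give $u\mathcal B\lesssim u+g$, and we choose $g_0$ so that $u\mathcal B<1/18$.

## 5. Crossover of the memory function

### 5.1. Upper bound

Appendix II shows that, for $u\mathcal B<1/6$, increments of the full self-energy are bounded by a single diagram with full propagators:

$$
\begin{aligned}
\Xi_k(\omega_n)&\le Cu^2\int_X(1-\cos\omega_n\tau)\,G^3,\qquad n\ge1,\\
|\Gamma_k-m^2-\varepsilon(k)|&\le Cu^2\int_X(1-\cos k\cdot x)\,G^3 .
\end{aligned}\tag{16}
$$

The second line and (15) give (5).

Given $p>0$, choose a Matsubara frequency $\omega$ with $0\le\omega-\max\{p,m^2\}<2\pi T$. By monotonicity, $\Xi_k(p)\le\Xi_k(\omega)$. Since $\ln(e+1/\omega)\lesssim\ell$, equations (15) and (16) give (6).

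### 5.2. Lower bound

Monotonicity cannot give (7), because the Matsubara data do not show where $\sigma_0$ lies within $[0,2\pi T]$. We use a slow cubic observable instead. We work in the finite system and pass to the limit in the resulting inequalities.

Set $\lambda=m^2/\kappa$. For $k=0$, the static identities of Section 3 show that

$$\Psi=\psi_0+(r-m^2)\phi_0$$

is orthogonal to $\phi_0$ and that $(\Psi,\Psi)=S_{\rm st}$. Here the subscript $0$ denotes the mode $k=0$. By (13) and the Cauchy–Schwarz inequality, every observable $F$ satisfies

$$\Xi_0(\lambda)\ge\Big(\Psi,\frac{\lambda^2}{\lambda^2+\mathcal A}\Psi\Big)\ge\frac{(\Psi,F)^2}{(F,F)+\lambda^{-2}(F,\mathcal AF)} .\tag{17}$$

**The trial observable.** Let $Q_x$ be the centre of mass of the bath oscillators at $x$ with $\lambda\le s_j\le2\lambda$. Their total mass $M$ tends to $\kappa/(\pi\lambda)$. With $a=\lceil1/m\rceil$, put

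$$Y=f_a*Q,\qquad F=L^{-3/2}\sum_xY_x^3 .$$

Given the imaginary-time path $\phi$, the coordinate $q_j$ is Gaussian. Its mean is $\phi$ filtered by $s_j^2/(s_j^2+\omega^2)$, and its covariance is $1/[M_j(s_j^2+\omega^2)]$. Both kernels are positive in $\tau$. Hence

$$Y=\theta*\phi+\zeta,$$

where $\theta\ge0$, $\int_X\theta=1$, and $\zeta$ is an independent Gaussian field with nonnegative covariance. Also

$$\frac{\lambda^2|\hat f_a|}{\lambda^2+\omega^2}\le|\hat\theta|\le|\hat f_a|\min\Big\{1,\frac{4\lambda^2}{\lambda^2+\omega^2}\Big\},$$

and the spectrum of $\zeta$ is at most $|\hat f_a|^2/[M(\lambda^2+\omega^2)]$.

**The denominator.** Let $\mathcal C(X)\ge0$ be the covariance of $Y$. Since $\hat G\le\chi$ and $1/(M\lambda^2)\to\pi\chi$,

$$\hat{\mathcal C}\lesssim\chi\,|\hat f_a|^2\frac{\lambda^2}{\lambda^2+\omega^2}.$$

It follows that $\int_X\mathcal C\lesssim\chi$ and $\mathcal C(0)\lesssim\chi m^3(T+\lambda)=m(T+\lambda)$.

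The field $Y$ inherits the Gaussian inequality from $\phi$. Together with (10) and Jensen's inequality, this gives

$$(F,F)\le15\,\mathcal C(0)^2\int_X\mathcal C,\qquad(F,\mathcal AF)\le\frac9M\langle Y^4\rangle\le\frac{27\,\mathcal C(0)^2}M .$$

The denominator in (17) is therefore $\lesssim\chi\,\mathcal C(0)^2\lesssim(T+\lambda)^2$.

**The numerator.** The equations of motion give $r\phi_0+\psi_0=\mathcal A(\mu\phi_0+\sum_jM_jq_{0j})$. By (10), $(r\phi_0+\psi_0,F)=3\mathcal C(0)$. On the other hand,

$$(\phi_0,F)=3\chi\,\mathcal C(0)+\int_X\langle\phi(X);Y;Y;Y\rangle ,$$

where the last bracket is the fourth cumulant, with all three $Y$ at the origin. The terms containing $\mathcal C(0)$ cancel in $(\Psi,F)$, and $\zeta$ does not contribute to the cumulant.

Put $J=\theta*G$. The skeleton inequality (iii) of Appendix I gives

$$(\Psi,F)\ge6u\|J\|_3^3-54u^2\int_X\int_{X'}J(X)\,G(X-X')^2J(X')^2\ge6u(1-9u\mathcal B)\|J\|_3^3 .$$

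The last step uses the Hölder and Young inequalities. So $(\Psi,F)\ge3u\|J\|_3^3$.

It remains to bound $J$ from below. For $|k|\le m$ and $|\omega_n|\le\lambda$, we have $|\hat\theta|\gtrsim1$. In this range $\hat G\gtrsim\chi$ as well. For $n=0$ this follows from (5). For $n\neq0$ we must have $T\lesssim m^2$, so (6) gives $\Xi_k\lesssim u^2\ell^2m^4\lesssim m^2$, and the claim follows from (3).

Parseval's identity now gives $\|J\|_2^2\gtrsim\chi^2m^3(T+\lambda)$. Since $\|J\|_1=\chi$,

$$\|J\|_3^3\ge\frac{\|J\|_2^4}{\|J\|_1}\gtrsim(T+\lambda)^2 .$$

Substitution into (17) proves (7).

## 6. Relaxation rate and dynamic exponent in three dimensions

By (3), definition (2) is equivalent to $\kappa\Omega+\mu\Omega^2+\Xi_0(\Omega)=m^2$. Thus $\Omega\le\Omega_h\le\lambda$, where $\Omega_h\asymp m^2$, and

$$(\Omega_h-\Omega)\,[\kappa+\mu(\Omega_h+\Omega)]=\Xi_0(\Omega).$$

The upper bound in (8) follows from (6). If there is no root, then $\Xi_0(0^+)\ge m^2$, and (6) again gives that bound.

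The lower bound in (8) is trivial if $\Omega<\Omega_h/2$. Otherwise, the second monotonicity property of $\Xi_0$ and (7) give

$$\Xi_0(\Omega)\ge(\Omega/\lambda)^2\,\Xi_0(\lambda)\gtrsim g^2m^2 .$$

This proves (8).

Appendix III shows that

$$\sup_{t\ge0}\big|R_k(t)-e^{-\Gamma_kt/\kappa}\big|\lesssim\big[\Xi_k(\Gamma_k)/\Gamma_k\big]^{1/2}+\Gamma_k .\tag{18}$$

With (6) and $\Gamma_k\ge m^2$, this is (9). Theorem 2 is proved. ∎

**Effective dynamic exponent.** Compare two states with $\xi_1<\xi_2$, both with $g\ell$ and $m$ small. Their effective exponent $z_{\rm eff}=\ln(\Omega_1/\Omega_2)/\ln(\xi_2/\xi_1)$ satisfies

$$z_{\rm eff}=2+\frac{\Delta_2-\Delta_1}{\ln(\xi_2/\xi_1)},\qquad cg^2\le\Delta:=-\ln(\kappa\xi^2\Omega)\le C(g^2\ell^2+\xi^{-2}).\tag{19}$$

Over a doubling of $\xi$, therefore, $z_{\rm eff}=2+O(g^2\ell^2+\xi^{-2})$. The exponent is strictly larger than $2$ once $g_2^2$ exceeds a fixed multiple of $g_1^2\ell_1^2+\xi_1^{-2}$.

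So the effective exponent does drift with temperature. The drift is of order $u^2/\xi^2$ on the quantum side and $(uT\xi)^2$ on the thermal side, in the sense that $1-\Omega/\Omega_h$ has these orders up to $\ell^2$.

**Keldysh function.** The spectral measure of the symmetrized correlator is $\frac s2\coth\frac s{2T}\,d\rho_k(s)$. Take any sequence of states and momenta along which the right side of (9) vanishes. By Lévy's continuity theorem, $\Gamma_k\rho_k$ converges weakly to $2\,dy/[\pi(1+y^2)]$ in the variable $y=\kappa s/\Gamma_k$. The Keldysh spectrum is therefore asymptotic to

$$\frac1\pi\,\frac{\kappa s\coth(s/2T)}{\Gamma_k^2+\kappa^2s^2}\,ds .\tag{20}$$

Here both measures are multiplied by $\Gamma_k/(T+\Gamma_k)$ and tested against compactly supported continuous functions of $y$. The statement holds for any behaviour of $T/\Gamma_k$, and the friction in (20) is the bare one.

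**Noise colour does not set the exponents.** Consider the window

$$T^{-1/2}\ll\xi,\qquad uT\xi\ln\xi\ll1,$$

which becomes arbitrarily wide as $T\to0$. Here $\Omega\ll T$, so the noise is white at the relaxation frequency. The prescription of [7], evaluated at that frequency, gives $\Lambda\to0$ and fully developed classical exponents.

Equations (5), (9) and (19) give mean-field behaviour instead. The statics agrees, because the first skeleton inequality yields the standard bound $1-3u\mathcal B\le\partial m^2/\partial r\le1$.

**Quantum critical fan.** At the critical value of $r$ for $T=0$, static renormalization theory predicts $\xi^{-2}\asymp uT^{3/2}$ [3]. We do not prove that law. Given it, Theorem 2 yields exponential relaxation at a rate $\asymp uT^{3/2}$, which is much smaller than $T$. The relative correction (8) is then of order $uT^{1/2}$, up to logarithms.

## 7. Absence of a crossover to the adiabatic regime

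For $\operatorname{Re}p>0$, the function $p/(s^2+p^2)$ has positive real part. Theorem 1 therefore gives, at every coupling and temperature in the disordered phase,

$$\operatorname{Re}\frac{\chi_k(p)^{-1}-\Gamma_k}{p}\ge\kappa,\qquad\Omega\le\frac1{\kappa\chi}.\tag{21}$$

The second inequality is a quantum counterpart of the van Hove bound for kinetic Ising models [16].

At fixed $\kappa>0$, the dissipative term thus cannot disappear from the response. An adiabatic mode would require $\Omega\asymp\chi^{-1/2}$, which (21) excludes as $\chi\to\infty$. The crossover proposed in [7] for $\Lambda>1/2$ does not take place in model (1). Irrelevance of the fluctuation corrections leaves the bare friction in place, and $z=2$.

## 8. Conclusions

The real-time relaxation of the weakly interacting Ohmic $\phi^4$ system departs from the harmonic result by a fraction $g^2$, up to a factor $\ln^2(e\xi)$, where $g=uT\xi+u/\xi$. One estimate covers the quantum regime, the thermal regime and the crossover between them. The change of noise colour at $T\xi^2\sim1$ reshapes the Keldysh function but leaves $z=2$ to leading order. Dynamic anomalies build up only as the Ginzburg line is approached.

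The results concern a scalar field in the disordered phase. Theorem 2 does not enter the region $g\gtrsim1$, so it does not determine the asymptotic classical exponents. The logarithmic gap in (8) also remains open.

## Appendices

### Appendix I

Integrate out the bath and discretize $\tau$. The Gibbs weight becomes a lattice $\phi^4$ ferromagnet, because the kernel of $s^2/(s^2+\omega^2)$ is positive. We use the following published inequalities, all of which are preserved under limits. General references are [13,17].

**(i) Griffiths inequalities.** Correlations are nonnegative. They increase with the ferromagnetic couplings and decrease when a coefficient of $\phi_X^2$ is raised. In particular $\langle\phi_X^2;\phi_Y^2\rangle\ge0$.

**(ii) Gaussian inequality.** Every even moment is at most the Wick sum formed from the two-point function. For four points this is the Lebowitz inequality.

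**(iii) Skeleton inequalities [13].** Write $G_{iX}=G(X_i-X)$ and $I=\int_X\prod_{i=1}^4G_{iX}$. The fourth cumulant $u_4$ obeys

$$-6uI\le u_4\le-6uI+18u^2\sum_{\text{3 pairings}}\int_X\int_{X'}G_{1X}G_{2X}\,G(X-X')^2\,G_{3X'}G_{4X'} .$$

**(iv) Gaussian domination [18].** On an even torus, $\Gamma_k\ge\varepsilon(k)$. This uses only spatial reflections, so the bath plays no role in it.

**(v) Monotonicity [19].** Let $G_\infty$ be the increasing limit of the correlations in boxes with $\phi=0$ outside. Then $G_\infty(x,\tau)\le G_\infty(y,\tau)$ whenever $|y|_1\le|x|_\infty$.

**Ohmic limit.** At fixed $L$, the path measure is a Gaussian measure with covariance $[1+\varepsilon+\mu\omega^2+K(\omega)]^{-1}$, multiplied by a bounded continuous weight. The covariances converge and are dominated by $(1+\mu\omega^2)^{-1}$. Hence all moments converge.

**Infinite volume.** Let $G_L$ and $\chi_L$ refer to the torus, and let $G^{(n)}$ refer to the box $[-n,n]^3$. Switch on the bonds leaving the box continuously. By (i) and (ii), $0\le G^{(n)}\le G_L$, and $\|G_L-G^{(n)}\|_1$ is at most $C\chi_L$ times the mass of $G_L$ on the two layers adjoining those bonds.

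For some $n$ between $L/4$ and $L/2-2$, this mass is at most $C\chi_L/L$. As $\chi_L$ is bounded, $G_L\to G_\infty$ in $L^1$. The finite-volume form of (3) gives

$$G_L\le G_L(0)\le T\sum_n(\chi_L^{-1}+\mu\omega_n^2)^{-1},$$

so convergence also holds in $L^2$ and $L^3$.

**Real time.** In both limits the measures $\rho_k$ are tight, since their second moment is $1/\mu$. For any limit point, the function $\int p\,(s^2+p^2)^{-1}d\rho_k$ is bounded and analytic in $\operatorname{Re}p>\pi T$. Its values at $p=2\pi nT$ are fixed by $\hat G$. By Carlson's theorem the limit point is unique, as in [20]. So $\rho_k$, $\chi_k(p)$ and $R_k(t)$ converge.

The masses of $\sigma_k$ equal $S_{\rm st}$ and are bounded. The integrand in (3) vanishes as $s\to\infty$. A vaguely convergent subsequence therefore gives (3) in the limit.

### Appendix II

We prove (16). Discretize $\tau$ with step $\delta$. On the resulting finite space-time torus $\mathbb L$, the weight is

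$$\exp\Big[-\tfrac12\phi\cdot A\phi-\tfrac v4\sum_X\phi_X^4\Big],\qquad v=u\delta .$$

The matrix $A$ is symmetric and translation invariant. Its off-diagonal entries are nonpositive, and its row sums equal a constant $\alpha$. In this appendix, norms use counting measure.

**Walk representation.** For $\eta\in[0,\infty)^{\mathbb L}$, multiply the weight by $\exp(-v\sum_X\eta_X\phi_X^2)$. The resulting two-point function satisfies $0\le G_\eta\le G$. Put $U_\eta(X)=v\langle\phi_X^2\rangle_\eta+2v\eta_X$. Integration by parts in $\phi_X$ gives

$$\Big[A+U_\eta(X)-\frac\partial{\partial\eta_X}\Big]G_\eta(X,Y)=\delta_{XY}.\tag{22}$$

By (i) and (ii),

$$\Big|\frac{\partial U_\eta(X)}{\partial\eta_Z}\Big|\le\mathcal V(X-Z):=2v\,\delta_{XZ}+2v^2G(X-Z)^2 .$$

Consider the walk $w$ with generator $\alpha-A$, run for a duration $t$, and let $\eta(w)$ be its local times. Define a positive measure $W_\eta$ on finite paths as $dt$ times the law of the walk times

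$$\exp\Big[-\int_0^t\big(\alpha+U_{\eta+\eta(w|_{[0,t']})}(w_{t'})\big)\,dt'\Big].$$

The exponent is at most $|\alpha|t-vt^2/|\mathbb L|$. So the Feynman–Kac formula applies to bounded solutions of

$$[A+U_{\eta+\eta'}(X)-\partial/\partial\eta'_X]\,\Phi(X,\eta')=b(X,\eta')$$

with bounded $b$. It gives $\Phi(X,0)=\int b(Z,\eta(w))\,dW_\eta(w)$, where $w$ starts at $X$ and $Z$ is its endpoint.

First take $\Phi=G_{\eta+\eta'}(X,Y)$. This gives the first relation below, and the Markov property then gives the second:

$$\int_{X\to Y}dW_\eta=G_\eta(X,Y)\le G(X-Y),\qquad\int_{X\to Y}\eta_Z(w)\,dW_\eta\le G(X-Z)\,G(Z-Y).\tag{23}$$

Next take $\Phi=G_{\eta+\eta'}-G_{\eta'}$. This gives

$$G_\eta(X,Y)=G(X-Y)-\int[U_{\eta+\eta(w)}-U_{\eta(w)}](Z)\;G_{\eta(w)}(Z,Y)\,dW_\eta(w).\tag{24}$$

**Expansion.** Differentiate (24) in $\eta_X$ at $\eta=0$ and insert the result into (22). Then apply (24) repeatedly to the last factor. We obtain

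$$(A+U_0-\Pi)\,G=1,\qquad\Pi=\sum_{N\ge1}(-1)^N\Pi_N,\tag{25}$$

where

$$\Pi_N(X,Z)=\int dW_0(w_1)\,\frac{\partial U_\eta(Z_1)}{\partial\eta_X}\Big|_{\eta=\eta_1}\;\prod_{j=2}^NdW_{\eta_{j-1}}(w_j)\,[U_{\eta_{j-1}+\eta_j}-U_{\eta_j}](Z_j).$$

Here $w_j$ runs from $Z_{j-1}$ to $Z_j$, with $Z_0=X$, $Z_N=Z$ and $\eta_j=\eta(w_j)$.

The $j$th bracket is at most $\sum_Y\mathcal V(Z_j-Y)(\eta_{j-1})_Y$ in absolute value. Integrate the paths from last to first using (23). This gives $|\Pi_N|\le\bar\Pi_N$, where $\bar\Pi_N$ is the following diagram, summed over its internal vertices:

- a line $G$ joins consecutive points of the chain $Y_0=X,\,Y_1,Z_1,\dots,Y_{N-1},Z_{N-1},\,Z_N=Z$;
- a chord $\mathcal V$ joins $Y_{j-1}$ to $Z_j$ for each $j=1,\dots,N$.

The remainder after $N-1$ terms is at most $\bar\Pi_NG$. The bounds below show that it tends to zero.

**Graphs.** Expand each chord into a contraction, with weight $2v$, or a double line, with weight $2v^2$. A resulting graph with $n\ge N$ vertices has $2n-1$ lines. The total weight of all graphs with $n$ vertices is $c_nv^n$. Here $c_0=1$, $c_1=2$ and $c_n=2c_{n-1}+2c_{n-2}$, so $c_n\le3^n$. The graph with $n=1$ contributes only at $Z=X$.

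For $n\ge2$, add a line from $Z$ to $X$, which closes the chain into a cycle. The closed graph has degree four at every vertex. We claim that each of its cuts contains at least four lines.

A cut meets the cycle in a positive even number of lines. If it meets it in exactly two, it splits the cycle into two arcs. Consecutive chords cross, so they cannot lie inside different arcs. Some chord therefore joins the two arcs. That chord cannot be a contraction, so it adds two lines to the cut. This proves the claim.

The claim has two consequences for the original graph. Every nonempty proper vertex set $\mathcal S$ spans at most $2(|\mathcal S|-1)$ lines. By Menger's theorem, there are three line-disjoint paths from $X$ to $Z$.

**Estimate.** Let $h\ge0$ be even and subadditive. Distributing one factor $h(Z-X)$ along each of the three paths bounds $h(Z-X)^3$ by at most $n^3$ terms. In each term, three distinct lines carry $hG$ in place of $G$.

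Assign $\vartheta_e=1/3$ to these three lines and $\vartheta_e=1/2$ to the others. Then $\sum_e\vartheta_e=n-1$, and the sum over the lines spanned by any $\mathcal S$ is at most $|\mathcal S|-1$. By Edmonds' theorem [21], these conditions say exactly that $\vartheta$ is a convex combination $\sum_{\mathcal T}a_{\mathcal T}\mathbf 1_{\mathcal T}$ of spanning trees.

If $F_e$ is the function on the line $e$, then

$$\prod_eF_e=\prod_{\mathcal T}\Big(\prod_{e\in\mathcal T}F_e^{1/\vartheta_e}\Big)^{a_{\mathcal T}} .$$

Apply Hölder's inequality and sum each tree from its leaves. The sum over all vertices other than $X$ is then at most $\prod_e\|F_e\|_{1/\vartheta_e}$. Hence, for $v\|G\|_2^2\le1/6$, the graphs with $n\ge2$ contribute to $\sum_Zh(Z)^3|\Pi(0,Z)|$ at most

$$\sum_{n\ge2}n^3\,3^nv^n\,\|hG\|_3^3\,\|G\|_2^{2n-4}\le Cv^2\|hG\|_3^3 .\tag{26}$$

The choice $h=1$ proves convergence of (25). The choice $h(Z)=|\sin(P\cdot Z/2)|^{2/3}$, with $P=(k,0)$ or $P=(0,\omega_n)$, gives

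$$\sum_Z(1-\cos P\cdot Z)\,|\Pi(0,Z)|\le Cv^2\sum_Z(1-\cos P\cdot Z)\,G(Z)^3 .$$

By (25), $\Pi$ is even in $x$ and in $\tau$ separately. The left side therefore bounds $|\hat\Pi(k,\omega_n)-\hat\Pi(k,0)|$ for the second choice of $P$, and $|\hat\Pi(k,0)-\hat\Pi(0,0)|$ for the first.

Finally, take the Fourier transform of (25) and divide by $\delta$. Let $\delta\to0$, and then take the limits of Appendix I. Since $v\|G\|_2^2\to u\mathcal B$, we obtain (16).

### Appendix III

We prove (18). Suppress $k$, and note that $\Gamma\lesssim1$ by (5). Define

$$y_s(t)=\int_0^te^{is(t-t')}\dot R(t')\,dt' .$$

Equation (3) is the Laplace transform of

$$\mu\ddot R+\kappa\dot R+\Gamma R+\int\operatorname{Re}y_s\,d\sigma(s)=0,\qquad R(0)=1,\quad\dot R(0)=0 .$$

Multiplying by $2\dot R$ gives

$$\frac d{dt}\Big[\mu\dot R^2+\Gamma R^2+\int|y_s|^2d\sigma\Big]=-2\kappa\dot R^2 .$$

Hence $\int|y_s|^2d\sigma\le\Gamma$ at all times.

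Let $R_h$ be the solution for $\sigma=0$, and let $\mathcal G=-\dot R_h/\Gamma$ be its Green function. We need the bounds

$$\|\mathcal G\|_1\lesssim1/\Gamma,\qquad\|\dot{\mathcal G}\|_1\lesssim1 .$$

For $4\mu\Gamma\le\kappa^2$, the function $\mathcal G$ is positive, has integral $1/\Gamma$, and has a single maximum of height at most $1/\kappa$. This gives both bounds. The remaining values of $\Gamma$ form a compact range with uniform exponential decay.

We have $R-R_h=-\int\mathcal G*\operatorname{Re}y_s\,d\sigma$. For $s>\Gamma$, use $\operatorname{Re}y_s=s^{-1}\partial_t\operatorname{Im}y_s$ and integrate by parts. There are no boundary terms, since $\mathcal G(0)=y_s(0)=0$. The Cauchy–Schwarz inequality in $\sigma$ then gives

$$|R-R_h|\le\sqrt\Gamma\,\Big[\|\mathcal G\|_1\,\sigma([0,\Gamma])^{1/2}+\|\dot{\mathcal G}\|_1\Big(\int_{s>\Gamma}\frac{d\sigma}{s^2}\Big)^{1/2}\Big]\lesssim\Big[\frac{\Xi(\Gamma)}\Gamma\Big]^{1/2}.$$

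The last step uses $2\Xi(\Gamma)\ge\sigma([0,\Gamma])+\Gamma^2\int_{s>\Gamma}s^{-2}d\sigma$.

Finally, $e(t)=R_h(t)-e^{-\Gamma t/\kappa}$ solves $\kappa\dot e+\Gamma e=\mu\Gamma\dot{\mathcal G}$ with $e(0)=0$. So $|e|\le(\mu\Gamma/\kappa)\|\dot{\mathcal G}\|_1\lesssim\Gamma$, which completes the proof of (18).

## References

1. S. L. Sondhi, S. M. Girvin, J. P. Carini, D. Shahar, Rev. Mod. Phys. 69 (1997) 315.
2. J. A. Hertz, Phys. Rev. B 14 (1976) 1165.
3. A. J. Millis, Phys. Rev. B 48 (1993) 7183.
4. S. Sachdev, Phys. Rev. B 55 (1997) 142; Phys. Rev. B 59 (1999) 14054.
5. D. O'Connor, C. R. Stephens, *Environmentally friendly renormalization*, arXiv:hep-th/9310198.
6. M. T. Mercaldo, L. De Cesare, I. Rabuffo, A. Caramico D'Auria, arXiv:cond-mat/0701340.
7. M. G. Vasin, V. M. Vinokur, *Bose system critical dynamics near quantum phase transition*, arXiv:2004.14086.
8. S. Wald, M. Henkel, A. Gambassi, arXiv:2106.08237.
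9. A. Kargol, Yu. Kondratiev, Yu. Kozitsky, arXiv:0710.2303.
10. P. C. Hohenberg, B. I. Halperin, Rev. Mod. Phys. 49 (1977) 435.
11. J. M. Luttinger, Phys. Rev. 121 (1961) 942; H. Mori, Prog. Theor. Phys. 33 (1965) 423.
12. A. Sakai, Commun. Math. Phys. 336 (2015) 611; D. C. Brydges, T. Helmuth, M. Holmes, *The continuous-time lace expansion*, arXiv:1905.09605.
13. D. C. Brydges, J. Fröhlich, A. D. Sokal, Commun. Math. Phys. 91 (1983) 117.
14. A. O. Caldeira, A. J. Leggett, Ann. Phys. 149 (1983) 374.
15. M. G. Krein, A. A. Nudelman, *The Markov Moment Problem and Extremal Problems*, AMS, 1977, Appendix.
16. B. I. Halperin, Phys. Rev. B 8 (1973) 4437.
17. R. Fernández, J. Fröhlich, A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory*, Springer, 1992.
18. J. Fröhlich, B. Simon, T. Spencer, Commun. Math. Phys. 50 (1976) 79.
19. A. Messager, S. Miracle-Solé, J. Stat. Phys. 17 (1977) 245; R. Schrader, Phys. Rev. B 15 (1977) 2798.
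20. G. Baym, N. D. Mermin, J. Math. Phys. 2 (1961) 232.
21. J. Edmonds, Math. Programming 1 (1971) 127.
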